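# Reducing cosmological small scale structure with the ordinary seesaw: dark matter droplets that reflect neutrinos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dark matter that scatters on neutrinos until the temperature is near a keV forms few halos below $10^7$–$10^9M_\odot$. The neutrino portal model that achieves this needs dark matter of tens of MeV and a heavy neutrino with mixing $|U|^2\gtrsim10^{-2}$. We show that the ordinary seesaw mixing, $|U|^2=m_\nu/M\simeq2\times10^{-11}$, is enough if asymmetric dark matter is condensed in droplets inside which the Majorana mass $M$ vanishes. There the neutrino has its Dirac mass, about 10 keV for $M$ of a few GeV, so less energetic neutrinos are totally reflected. We solve the scattering problem in closed form and find a cutoff that depends on the column density of a droplet and not on the mixing. We give a renormalizable, perturbative model in which fission limits the droplet size. It yields cutoffs of $(1$–$3)\times10^7M_\odot$, just below current limits, with no resonance and no light state coupled to neutrinos. That the dark charge is in the condensed phase is a cosmological assumption, which we support with an estimate but do not simulate.

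## 1 Introduction: Small Scale Structure and the Price of a Large Neutrino Interaction

Cold dark matter (DM) describes the Universe well on large scales, but the abundance of the smallest halos remains an open test. If DM exchanges momentum with neutrinos down to a photon temperature $T_{\rm d}$, acoustic oscillations suppress halos lighter than [1, 2]

$$
M_{\rm cutoff}=2\times10^8M_\odot\,({\rm keV}/T_{\rm d})^3 . \tag{1.1}
$$

For a particle of mass $m_\chi$ with cross section $T^2/\Lambda^4$, decoupling near a keV requires $(\Lambda^4m_\chi)^{1/5}\sim50$ MeV. Bertoni, Ipek, McKeen and Nelson [1] realized this in a renormalizable model. They needed asymmetric DM and a mediator at tens of MeV, and a heavy neutrino below about 300 MeV with $|U_{\tau4}|\gtrsim0.1$.

Later work has shown how hard such interactions are to arrange. A survey of simplified models excludes most previously used benchmarks [3]. A classification of ultraviolet completions finds viable couplings up to about $10^5G_F$ [4].

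There are two known ways around the difficulty. One adds light states that populate the radiation bath [5–7]. The other makes the mediator nearly degenerate with the DM. The resonant benchmark of Trojanowski and Zu [8], aimed at lower redshifts, has a portal coupling of $2.3\times10^{-4}$ and a fractional mass splitting of $7\times10^{-8}$. Meanwhile, satellite counts [9] and the Lyman-$\alpha$ forest [10] have narrowed the interesting range to $M_{\rm cutoff}\lesssim(5$–$10)\times10^7M_\odot$.

Here we use a different fact. A seesaw neutrino is light only because its sterile partner is heavy. Wherever the Majorana mass $M$ is switched off, the neutrino has the Dirac mass

$$
m_D=\sqrt{m_\nu M}=12\ {\rm keV}\left(\frac{m_\nu}{0.05\ {\rm eV}}\,\frac{M}{3\ {\rm GeV}}\right)^{1/2}. \tag{1.2}
$$

This exceeds the typical neutrino energy at $T\sim$ keV. A droplet with $M=0$, radius $R$ and density $\rho$ is then a mirror, with cross section $\pi R^2$ however small the mixing is. We will find

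$$
M_{\rm cutoff}\simeq3\times10^7M_\odot\left(\frac{2\times10^6\ {\rm GeV}^3}{\rho R}\right)^{3/2}, \tag{1.3}
$$

with $|U|^2$ almost nine orders of magnitude smaller than in ref. [1].

Several ingredients are known. Solitons that restore a symmetry go back to Friedberg, Lee and Sirlin [11], and have been studied as DM with a quartic self-coupling [12, 13]. Neutrinos confined by a wall appear in ref. [14], quark reflection from Q-balls in ref. [15], and photon drag on macroscopic DM in ref. [16]. Q-balls with a massive vector were constructed in ref. [17]. To our knowledge, the seesaw mirror, its cross section and its use for late kinetic decoupling are new.

Section 2 presents the model and solves the scattering problem. Section 3 derives the cutoff. Section 4 treats the early Universe and astrophysical constraints, section 5 discusses tests, and section 6 concludes.

## 2 The model

### 2.1 Fields and parameters

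We add a left-handed singlet fermion $N$, a real scalar $S$, and a complex scalar $\phi$. The field $\phi$ carries a conserved dark charge $Q$, which couples with strength $e$ to a Stückelberg vector of mass $m_A$. The other interactions are

$$
\begin{aligned}
-{\cal L}&=\left(YNH\ell+\tfrac12ySNN+{\rm h.c.}\right)+V,\\
V&=\tfrac{\lambda}{4}(S^2-v^2)^2+h^2S^2|\phi|^2+\lambda_\phi|\phi|^4 .
\end{aligned} \tag{2.1}
$$

A $Z_4$ subgroup of lepton number, with $N\to iN$ and $S\to-S$, forbids a bare mass for $N$. In vacuum,

$$
M=yv,\qquad m_\phi=hv,\qquad m_S=\sqrt{2\lambda}\,v,\qquad m_D=Y\langle H\rangle .
$$

One neutrino gets the mass $m_\nu=m_D^2/M$, which we identify with the atmospheric scale, 0.05 eV. The solar scale can come from a conventional heavy seesaw and plays no role below.

Our benchmark is

$$
v=3\ {\rm GeV},\quad y=h=1,\quad\lambda=0.02,\quad\lambda_\phi=0.5,\quad m_A=50\ {\rm eV},\quad e\sim10^{-9}. \tag{2.2}
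$$

It has $M=m_\phi=3$ GeV, $m_S=0.6$ GeV, $m_D=12.2$ keV and $|U|^2=1.7\times10^{-11}$.

The vacuum energy at $S=0$ is $B=\lambda v^4/4=0.405\ {\rm GeV}^4$. The $N$ and $\phi$ loops each contribute $M^4/64\pi^2=0.13\ {\rm GeV}^4$ in magnitude, with opposite signs, so $B$ is not tuned. We neglect a bare $\phi$ mass and Higgs portal couplings, whose radiative values are small. A term $\epsilon S$ with $\epsilon\sim10^{-10}\ {\rm GeV}^3$ removes domain walls and changes masses by less than an eV.

### 2.2 The dark liquid

First set $e=0$, and define

$$
\phi_0^2=\sqrt{B/\lambda_\phi},\quad\omega^2=2\sqrt{\lambda_\phi B},\quad K=m_\phi^2/\omega^2,\quad X=S/v,\quad Z=|\phi|/\phi_0 .
$$

The energy ${\cal E}$ of any scalar configuration satisfies the identity

$$
\begin{aligned}
{\cal E}-\omega Q&=\int d^3x\left[|\dot\phi+i\omega\phi|^2+\tfrac12\dot S^2+|\nabla\phi|^2+\tfrac12(\nabla S)^2+W\right],\\
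W&=V-\omega^2|\phi|^2=B\left[(X^2+Z^2-1)^2+2(K-1)X^2Z^2\right].
\end{aligned} \tag{2.3}
$$

For $K>1$ every term is nonnegative, and $W$ vanishes in two phases. One is the vacuum. The other is a liquid, with $S=0$ and $\phi=\phi_0e^{-i\omega t}$, whose charge and energy densities are

$$
n_Q=2\omega\phi_0^2,\qquad\rho=\omega n_Q=4B .
$$

The liquid is therefore the state of lowest energy per charge. At the benchmark, $K=10$, $\omega=0.95$ GeV, $n_Q=1.71\ {\rm GeV}^3$ and $\rho=1.62\ {\rm GeV}^4$.

The $Z_4$ is unbroken in the liquid, so loops cannot give $N$ a Majorana mass there. They cannot generate a potential term $N^\dagger N$ either. That term is odd under the symmetry which acts as CP on $N$ and as parity on the bosons, and the liquid is invariant under it.

We also need the surface tension $\tau$. It is the minimum of

$$
\int dz\,\left(\tfrac12v^2X'^2+\phi_0^2Z'^2+W\right)
$$

over paths from $(X,Z)=(0,1)$ to $(1,0)$. The path along the two axes gives an upper bound.

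For a lower bound, let $\bar v=\min(v,\phi_0\sqrt{K-1})$ and $P=X-X^3/3-XZ^2$. Pair the $X'^2$ term with the first term of $W$, pair the $Z'^2$ term with the second, and use $a^2+b^2\ge2|ab|$. The integrand is then at least $\bar v\sqrt{2B}\,dP/dz$. Since $P$ changes by $2/3$,

$$
\tfrac23\sqrt{2B}\,\bar v\le\tau\le\tfrac23\sqrt{2B}\,(v+\sqrt2\,\phi_0). \tag{2.4}
$$

At the benchmark, $\tau$ lies between 1.7 and $2.6\ {\rm GeV}^3$.

### 2.3 The size of a droplet

Now restore $e$. For $R\ll1/m_A$, a uniformly charged droplet has surface and Coulomb energies

$$
{\cal E}_S=4\pi\tau R^2,\qquad{\cal E}_C=\frac{4\pi}{15}e^2n_Q^2R^5 .
$$

A quadrupole deformation $R\to R[1+a_2P_2(\cos\theta)]$ at fixed volume changes the energy by $a_2^2(2{\cal E}_S-{\cal E}_C)/5$ [18]. A droplet thus splits spontaneously if its radius exceeds

$$
R_F=\left(\frac{30\,\tau}{e^2n_Q^2}\right)^{1/3}. \tag{2.5}
$$

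Much larger lumps are unstable too. A flat surface has effective tension $\tau-e^2n_Q^2/4m_A^3$, which is about $-10^4\ {\rm GeV}^3$ or below for our parameters.

The energy per charge is least at $R=0.63R_F$, and two equal droplets lower their energy by merging if $R<0.56R_F$. We write $R=\zeta R_F$. Stability requires $\zeta\le1$, and we expect $\zeta\gtrsim0.6$ after a sequence of fissions. The value of $\zeta$ only affects which $e$ gives a chosen radius.

The radii of interest are $(1$–$3)\times10^6\ {\rm GeV}^{-1}$, or a few ångströms. They are small compared with $1/m_A=2\times10^7\ {\rm GeV}^{-1}$. They are also small compared with the screening length of the condensate, $(3e^2n_Q/\omega)^{-1/2}\gtrsim10^8\ {\rm GeV}^{-1}$, so the charge is uniform as assumed.

### 2.4 Neutrino scattering on a droplet

Write $\nu$ and $N$ as Majorana spinors. In the partial wave $\kappa=\pm1,\pm2,\dots$, the radial functions of a mode of energy $E$ are two-component vectors in $(\nu,N)$ space. They obey

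$$
G'=-\frac\kappa rG+(E+{\cal M})F,\qquad F'=\frac\kappa rF-(E-{\cal M})G,\qquad{\cal M}=\begin{pmatrix}0&m_D\\m_D&yS(r)\end{pmatrix}. \tag{2.6}
$$

The wall is a few ${\rm GeV}^{-1}$ thick, and within it $yS$ dominates all other terms. Hence $(G_N+F_N)'=yS\,(G_N+F_N)$. A bounded solution must satisfy

$$
G_N+F_N=0\quad\text{at }r=R, \tag{2.7}
$$

which is the MIT bag condition [19]. The $\nu$ components are continuous across the wall and are effectively massless outside. For keV energies, the neglected terms are of relative order $10^{-4}$ or less.

Inside, the combinations $(\nu\pm N)/\sqrt2$ have masses $\pm m_D$ and momentum $k=\sqrt{E^2-m_D^2}$, which may be imaginary. Let $(l,\bar l)=(\kappa,\kappa-1)$ for $\kappa>0$ and $(-\kappa-1,-\kappa)$ for $\kappa<0$, and let $s={\rm sgn}\,\kappa$. The regular solutions are

$$
G_\pm=C_\pm\,rj_l(kr),\qquad F_\pm=C_\pm\,\frac{E\mp m_D}{k}\,s\,rj_{\bar l}(kr).
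$$

Define $w=s\,j_{\bar l}(kR)/j_l(kR)$, $C=C_++C_-$ and $D=C_+-C_-$. Up to a common factor, the values at $r=R$ are

$$
G_\nu=C,\quad F_\nu=\frac wk(EC-m_DD),\quad G_N=D,\quad F_N=\frac wk(ED-m_DC).
$$

Condition (2.7) gives $D/C=m_Dw/(k+Ew)$. With $\beta=k/E$, we obtain

$$
{\cal R}_\kappa\equiv\frac{F_\nu}{G_\nu}=\frac{w(1+\beta w)}{\beta+w},\qquad
\tan\delta_\kappa=\frac{s\,j_{\bar l}(x)-{\cal R}_\kappa\,j_l(x)}{s\,y_{\bar l}(x)-{\cal R}_\kappa\,y_l(x)},\qquad x=ER . \tag{2.8}
$$

The second equation follows by matching to free waves. These phase shifts hold to all orders in $m_D$.

The helicity-conserving and helicity-flipping $S$-matrix elements with $n=|\kappa|$ are $(e^{2i\delta_{-n}}\pm e^{2i\delta_n})/2$. In this basis $\cos\theta$ has diagonal elements $\pm1/(4n^2-1)$ and adjacent elements $\sqrt{n(n+1)}/(2n+1)$. The transport cross section $\sigma_T=\int(1-\cos\theta)\,d\sigma$ is therefore

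$$
\sigma_T=\frac{4\pi}{E^2}\sum_{n\ge1}\Big\{\frac{n(n+1)}{2n+1}\big[\sin^2(\delta_{-n}-\delta_{-n-1})+\sin^2(\delta_n-\delta_{n+1})\big]+\frac{n\sin^2(\delta_{-n}-\delta_n)}{4n^2-1}\Big\}. \tag{2.9}
$$

We now evaluate this in three regimes.

**Long wavelengths.** As $E\to0$, eq. (2.8) gives $\delta_{-1}=-\delta_1=x^2t^2$, where $t=\coth(m_DR)-1/(m_DR)$. Thus

$$
\sigma_T=\frac{32\pi}{3}E^2R^4t^4 . \tag{2.10}
$$

This provides a check. For $m_DR\ll1$, solving for $N$ at first order induces a neutrino mass with volume integral $I=-4\pi m_D^2R^4/9$. The Born result $2E^2I^2/3\pi$ then agrees with eq. (2.10). For $m_DR\gg1$ we have $t\to1$, and the coupling drops out.

**Short wavelengths.** Let $x\to\infty$ at fixed $E/m_D$, and set $u=\kappa/x$. Waves with $|u|>1$ miss the droplet. The last term of eq. (2.9) is of relative order $x^{-2}\ln x$. What remains is

$$
\sigma_T=2\pi R^2\int_{-1}^1du\,|u|\,\langle\sin^2\Delta\rangle , \tag{2.11}
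$$

where $\Delta$ is the difference of adjacent phase shifts and the brackets average over rapid oscillations.

The Debye form of the exterior solution is $G_\nu\propto\cos\Psi$, with $\Psi=\psi+\delta_\kappa$. The free phase $\psi$ decreases by $\arccos|u|$ when $n$ increases by one. Equation (2.6) gives

$$
{\cal R}_\kappa=u-\sqrt{1-u^2}\,\tan\Psi . \tag{2.12}
$$

If $u^2>\beta^2$, the interior solution does not oscillate and $w=(u+\sqrt{u^2-\beta^2})/\beta$. Then ${\cal R}_\kappa$, and with it $\Psi$ modulo $\pi$, varies slowly with $n$. It follows that $\sin^2\Delta=1-u^2$, which is specular reflection.

For $E<m_D$ this covers every $u$. For $E>m_D$ the remaining waves have $0\le\sin^2\Delta\le1$. Integrating,

$$
\begin{aligned}
&\sigma_T=\pi R^2 &&(E<m_D),\\
&\frac{m_D^4}{E^4}\le\frac{\sigma_T}{\pi R^2}\le1+\Big(1-\frac{m_D^2}{E^2}\Big)^2 &&(E>m_D).
\end{aligned} \tag{2.13}
$$

The limit is approached quickly. For a perfect mirror, ${\cal R}_\kappa=-1$, the first five terms of eq. (2.9) give $1.24\,\pi R^2$ already at $x=3$.

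**High energies.** For $\varepsilon=m_D^2/E^2\ll1$, resonances improve the lower bound. Equation (2.8) can be written

$$
{\cal R}_\kappa=\beta w+\varepsilon-\frac{\beta\varepsilon}{\beta+w},
$$

and $w=u-\sqrt{1-u^2}\tan\psi_{\rm in}+O(\varepsilon)$, where $\psi_{\rm in}$ is the interior Debye phase. Away from $w=-\beta$, eq. (2.12) gives $\Delta=O(\varepsilon)$.

The pole at $w=-\beta$ is a bound level of $N$. Near it, $\tan\Psi$ departs from its background value $T_0=(1+u)/\sqrt{1-u^2}$ by $\varepsilon/[\sqrt{1-u^2}\,(w+\beta)]$. So $\Psi$ passes through a Breit–Wigner resonance whose half-width in $\psi_{\rm in}$ is

$$
\frac{\varepsilon}{(1-u^2)(1+T_0^2)^2}=\frac\varepsilon4\,\frac{1-u}{1+u}.
$$

There is one resonance per period $\pi$, so it contributes this same amount to $\langle\sin^2\Delta\rangle$. Each $\Delta$ involves two partial waves, whose resonances are separated in phase by $\arccos|u|\gg\varepsilon$. Keeping only $u^2<0.6$ in eq. (2.11), we find, to leading order in $\varepsilon$ and after averaging over energy,

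$$
\sigma_T\ge2\pi R^2\varepsilon\int_0^{\sqrt{0.6}}du\,u\,\frac{1+u^2}{1-u^2}>\pi R^2\,\frac{m_D^2}{E^2}. \tag{2.14}
$$

The omitted grazing waves add a logarithmic enhancement.

## 3 Suppressing small halos

### 3.1 The drag rate

For one neutrino species and its antiparticle, the momentum relaxation rate of a droplet of mass $M_{\rm drop}=4\pi\rho R^3/3$ is [1, 20]

$$
\gamma=\frac{1}{3\pi^2M_{\rm drop}T_\nu}\int_0^\infty dE\,E^4\sigma_T\,f(1-f).
$$

Here $f$ is the Fermi–Dirac distribution and $T_\nu=(4/11)^{1/3}T$. We write this as

$$
\gamma=\frac{7\pi^2}{120}\,\frac{T_\nu^4}{\rho R}\,\eta(z),\qquad z=\frac{m_D}{T_\nu}. \tag{3.1}
$$

The factor $\eta$ is the average of $\sigma_T/\pi R^2$ with weight $E^4f(1-f)$, so a perfect mirror has $\eta=1$.

Insert the bounds (2.13). For the lower bound we integrate by parts, and for the upper bound we use $f(1-f)<e^{-E/T_\nu}$. The result is

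$$
\frac{120}{7\pi^4}\int_0^z\frac{\xi^3d\xi}{e^\xi+1}\le\eta\le1+\frac{240}{7\pi^4}(z^2+3z+3)\,e^{-z}. \tag{3.2}
$$

The left side is the fraction of the neutrino energy density carried by modes below $m_D$. Both sides tend to one exponentially, and they differ by less than 3% for $z\ge9$.

### 3.2 The resulting cutoff

We define decoupling by $\gamma=H$, as in ref. [1], with $H=2.49\times10^{-19}\,T^2/{\rm GeV}$. Equations (3.1) and (1.1) then give our main result:

$$
\boxed{\;T_{\rm d}=1.83\ {\rm keV}\left(\frac{\rho R/\eta}{2\times10^6\ {\rm GeV}^3}\right)^{1/2},\qquad
M_{\rm cutoff}=3.3\times10^7M_\odot\left(\frac{2\times10^6\ {\rm GeV}^3}{\rho R/\eta}\right)^{3/2}\;} \tag{3.3}
$$

The mixing enters only through $\eta\simeq1$. Free streaming is irrelevant for objects this heavy. By eq. (2.5), $M_{\rm cutoff}$ is proportional to $e$, so the cutoff can be adjusted without any cancellation between parameters.

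The table gives two solutions for the benchmark (2.2).

| $M_{\rm cutoff}$ | $10^7M_\odot$ | $3\times10^7M_\odot$ |
|---|---|---|
| $T_{\rm d}$ (keV) | 2.71 | 1.88 |
| $z$ at decoupling | 6.3 | 9.1 |
| $\eta$, from eq. (3.2) | 0.87–1.04 | 0.98–1.00 |
| $R$ ($10^6\ {\rm GeV}^{-1}$) | 2.4–2.8 | 1.3 |
| $M_{\rm drop}$ (GeV) | $1\times10^{20}$ | $1.5\times10^{19}$ |
| $e/\zeta^{3/2}$ | $1\times10^{-9}$ | $3\times10^{-9}$ |
| typical $ER\simeq5.1\,T_\nu R$ | 26 | 9 |
| equivalent $u_{\nu\chi}$ | $3.3\times10^{-9}$ | $6.9\times10^{-9}$ |

Both solutions lie in the short-wavelength regime. We expect wave corrections of order 10% in $\gamma$, which a small change of $e$ absorbs.

The last row gives the constant three-flavor cross section with the same drag at decoupling, in units of $\sigma_{\rm Thomson}/100$ GeV per unit mass. The 95% limits on that quantity are $9.2\times10^{-9}$ from satellites [9] and $1.5\times10^{-8}$ from the Lyman-$\alpha$ forest [10]. Both solutions fall below them.

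A cutoff also requires the DM to be coupled before $T_{\rm d}$, when neutrinos can enter the droplets. At fixed number of relativistic species,

$$
\frac\gamma H=\frac{z_{\rm d}^2}{z^2}\,\frac{\eta(z)}{\eta(z_{\rm d})}.
$$

For the second solution, eq. (3.2) makes this at least 3 at $z=3.3$ and at least 1.1 at $z=1$. For $z\ll1$, eq. (2.14) gives $\eta\ge5z^2/7\pi^2$, so

$$
\frac\gamma H\ge\frac{5z_{\rm d}^2}{7\pi^2\eta(z_{\rm d})}\simeq6 . \tag{3.4}
$$

The corresponding number for the first solution is 2.8. Scattering on the bound $N$ levels therefore keeps the droplets coupled at temperatures well above $m_D$.

## 4 Implications for the early Universe and astrophysics

### 4.1 Origin of the droplets

Like ref. [1], we take the dark asymmetry as an initial condition. We also assume that it ends up in the liquid. This is the ground state, but a dilute gas of $\phi$ particles would face a large nucleation barrier. The following history avoids that barrier. It is an equilibrium estimate, not a simulation.

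Let the charge begin as a homogeneous condensate, as in Affleck–Dine scenarios [21]. Let the inflaton decay only to Standard Model particles, with reheating temperature $T_{\rm RH}\sim10$ MeV.

The dense condensate holds $S$ at zero until $|\phi|^2=\phi_0^2/K$, when it becomes unstable to phase separation. At that moment the charge density is $n_QK^{-3/2}=0.054\ {\rm GeV}^3$ and the energy density is $B(1+3/K^2)=0.42\ {\rm GeV}^4$.

The released energy heats the dark sector. A gas of $S$, $\phi$ and $N$ at 0.85 GeV has energy density $0.39\ {\rm GeV}^4$, and the charge costs a further $0.05\ {\rm GeV}^4$. So the dark temperature $T'$ stays below about 0.85 GeV. Saturated vapor then holds a charge density of at most

$$
\frac{m_\phi^2T'}{\pi^2}K_2(m_\phi/T')\sinh(\omega/T')\simeq0.033\ {\rm GeV}^3 ,
$$

where $K_2$ is the modified Bessel function. This is less than the total, so liquid is present from the start.

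As the sector cools, its entropy passes to $S$ particles. The ratio of free $\phi$ to $S$ particles falls as

$$
(m_\phi/m_S)^{3/2}e^{-(m_\phi-\omega-m_S)/T'}\simeq11\,e^{-1.45\,{\rm GeV}/T'} .
$$

The vapor condenses on the droplets, and fission keeps their radii below $R_F$.

Neutrinos heat the droplets at a rate set by eq. (2.14). Allowing a factor of 20 for the logarithm, the heat delivered per Hubble time is roughly $200\,(T_{\rm RH}/T)^2$ times the droplet mass. This becomes appreciable only for $T\lesssim0.15$ GeV, where the ratio above is already below $10^{-3}$. The droplets thus survive.

The remaining $S$ particles decay to neutrinos at the rate

$$
\Gamma_S=\frac{m_\nu^2m_S}{16\pi v^2}\simeq(0.2\ {\rm s})^{-1}.
$$

They carry at most about $10^{-4}$ of the radiation energy at that time, too little to affect nucleosynthesis or $N_{\rm eff}$. The vector is too weakly coupled to thermalize.

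### 4.2 Supernovae, neutrino telescopes and halos

The only new states that couple to neutrinos are $N$ and $S$. The scalar does so with strength $m_\nu/v\simeq2\times10^{-11}$. At 0.6 GeV it is heavier than the bosons constrained by SN 1987A [22].

Neutrino attenuation is negligible. Even the column density $6\times10^{31}\ {\rm GeV/cm^2}$ attributed to NGC 1068 [3] gives an optical depth below 0.02 for a cross section $2\pi R^2$.

Droplets repel each other out to at most about $20/m_A$, which gives a self-interaction below $10^{-5}\ {\rm cm^2/g}$. They have no tree-level coupling to quarks, charged leptons or photons.

## 5 Tests of the scenario

The mechanism points to the GeV scale for two separate reasons. Having $\eta\simeq1$ needs $m_D\gtrsim6T_\nu$, and hence $M\gtrsim1$ GeV. Having $ER\gg1$ at the required $\rho R$ needs $\rho$ below a few ${\rm GeV}^4$. Heavier $N$ would make such a low density increasingly tuned.

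The clearest test is the halo mass function. An improvement of the satellite limit [9] by a factor of about three would reach both solutions in the table. Because $\gamma/H$ levels off at high temperature, the transfer function will differ from that of a constant cross section. Equations (2.8) and (2.9) supply the input for a Boltzmann calculation of this difference, which we have not performed.

Particle experiments can distinguish this model from that of ref. [1]. It requires Majorana neutrinos. It predicts no observable heavy component in $\tau$ decays, no anomalous matter effect in oscillations, and no absorption feature in a supernova neutrino spectrum. Null results in those searches therefore cannot exclude neutrino drag as the origin of a small scale cutoff.

## 6 Conclusions

Late kinetic decoupling from Standard Model neutrinos does not require a large mixing, an MeV-scale mediator or a tuned resonance. If DM droplets restore the symmetry that forbids the seesaw Majorana mass, the Yukawa coupling responsible for the neutrino mass makes them opaque at keV energies.

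We obtained the phase shifts in closed form, bounded the drag from both sides in the short-wavelength limit, and derived the cutoff (3.3). A perturbative model with $|U|^2=1.7\times10^{-11}$ produces cutoffs in the part of the range of ref. [1] that observations still allow.

These results hold for any history that leaves the dark charge in droplets of the stated size. Our account of that history is an estimate. A simulation of the condensate's breakup, which would also determine $\zeta$, is the main step left open.
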